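\documentclass{amsart}

\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PCrad}{\mathsf{PC}^{\mathrm{rad}}}

\title{The radical rule and absolute rules in polynomial calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the radical rule, which infers $p=0$ from $p^2=0$, makes polynomial calculus exponentially stronger as a refutation system in characteristic $0$. Part, Thapen, and Tzameret separated the two systems for derivations, which left the case of refutations open. We give $6$-CNF formulas with refutations of degree $6$ and polynomial size using the rule, and which need polynomial degree and exponential size without it. More generally, a sound equational rule can be eliminated from constant degree refutations over $\QQ$ if and only if it holds in every commutative $\QQ$-algebra. We also show that the pigeonhole principle needs linear degree even with the radical rule. In constant degree, the rule therefore gives a system strictly between polynomial calculus and sum-of-squares.
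\end{abstract}

\maketitle

\section{Introduction}

Polynomial calculus, introduced by Clegg, Edmonds, and Impagliazzo \cite{CEI}, is the proof system underlying Gr\"obner basis computations. We determine which inference rules make it stronger. We first recall its definition.

\begin{definition}\label{def:pc}
Let $\kk$ be a field. A \emph{system} is a finite set $F$ of polynomials over $\kk$, called \emph{axioms}. A \emph{$\PC$ derivation} from $F$ is a sequence of polynomials, each of which is
\begin{enumerate}
\item an axiom,
\item a $\kk$-linear combination of two earlier lines, or
\item the product of an earlier line and a variable.
\end{enumerate}
It is a \emph{refutation} if its last line is $1$. Its \emph{degree} is the largest degree of a line, and its \emph{size} is the total number of monomials in its lines. A system is \emph{Boolean} if it contains $x^2-x$ for each variable $x$.
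\end{definition}

A CNF formula is viewed as a Boolean system by replacing each clause with the product of factors $x$ and $1-x$ that equals $1$ exactly when the clause is false. In size lower bounds we also allow a twin variable $\bar x$ for each $x$, with the axiom $x+\bar x-1$, as in \cite{ABRW}. Twin variables do not affect degree.

The polynomial $p$ stands for the equation $p=0$. Many valid inferences between equations are missing from Definition~\ref{def:pc}. The simplest is the \emph{radical rule}, or square root rule, of Grigoriev and Hirsch \cite{GH}, which derives $p$ from $p^2$. Adding it to $\PC$ gives the proof system $\PCrad$. Part, Thapen, and Tzameret use constant degree $\PCrad$ as the propositional counterpart of a first-order theory of algebraic reasoning, and they compare it with $\PC$ in \cite[Section 2.3]{PTT}. For Boolean systems over a fixed field of positive characteristic, they eliminate the rule at the cost of a constant factor in the degree. In characteristic $0$, they show that deriving a linear polynomial from its square can take linear degree. Alekseev \cite{Alekseev} proved an exponential lower bound on the bit size of such derivations, even with extension variables; see also \cite{AH}.

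These lower bounds leave open whether the rule helps to \emph{refute} anything. In fact, one hard instance of the rule never helps by more than a constant factor. Suppose that a refutation of degree $d$ uses the rule once, to pass from $p^2$ to $p$. Multiplying its lines by $p$ gives a $\PC$ derivation of $p$, and hence a $\PC$ refutation, of degree at most $3d/2$. The following principle uses many instances at once.

\begin{example}\label{ex:main}
Let $X_1,\dotsc,X_n$ be subsets of $[n]=\{1,\dotsc,n\}$. There cannot be bijections
\[
[n]\to [n]\sqcup (X_i\times X_i)\quad\text{for all } i,\qquad\text{and}\qquad [n+1]\to[n]\sqcup X_1\sqcup\dotsb\sqcup X_n .
\]
Indeed, by counting we get $|X_i|^2=0$ for each $i$ and $|X_1|+\dotsb+|X_n|=1$. Each $|X_i|$ is a linear form in the variables describing $X_i$, so the radical rule gives a contradiction in constant degree.
\end{example}

An encoding of Example~\ref{ex:main} separates the two refutation systems.

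\begin{theorem}\label{thm:radical}
For each $n$ there is a $6$-CNF formula with $O(n^4)$ clauses which has a $\PCrad$ refutation over $\QQ$ of degree $6$ and size $n^{O(1)}$, and whose $\PC$ refutations over any field of characteristic $0$ have degree $\Omega(n)$ and size $2^{\Omega(n)}$.
\end{theorem}

The only property of the radical rule that the lower bound uses is that it fails in some $\QQ$-algebra, namely $\QQ[\varepsilon]/(\varepsilon^2)$. This lets us treat all equational rules together.

\begin{definition}\label{def:rule}
A \emph{rule} $\rho$ consists of \emph{premises} $f_1,\dotsc,f_r$ and a \emph{conclusion} $g$ in $\ZZ[t_1,\dotsc,t_s]$. It \emph{holds} in a commutative ring $A$ if $g$ vanishes at every common zero of $f_1,\dotsc,f_r$ in $A^s$. It is \emph{sound} if it holds in $\QQ$, and \emph{absolute} if it holds in every commutative $\QQ$-algebra.

In the proof system $\PC+\rho$ one may also derive $g(p)$ from $f_1(p),\dotsc,f_r(p)$, for any tuple of polynomials $p=(p_1,\dotsc,p_s)$. The $p_a$ count towards the degree and size of the derivation. We call $\rho$ \emph{eliminable} if for each $d$ there is a $d'$ such that every Boolean system over $\QQ$ with a $\PC+\rho$ refutation of degree at most $d$ has a $\PC$ refutation of degree at most $d'$.
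\end{definition}

For example, the rule which derives $BA=I$ from $AB=I$, for square matrices of a fixed size, is absolute. The rules which derive $t^2$ from $t^3$, and $t_1^2$ from $t_1^2+t_2^2$, are sound but not absolute. The word ``absolute'' is taken from K\"uhne and Larson \cite{KL}, who use it for incidence theorems that hold over all commutative rings, and who use a non-reduced ring to show that a certain incidence theorem cannot be obtained from a tiling.

\begin{theorem}\label{thm:dichotomy}
A sound rule $\rho$ is eliminable if and only if it is absolute. If $\rho$ is not absolute, then there are unsatisfiable CNF formulas of bounded width with $n^{O(1)}$ clauses which have $\PC+\rho$ refutations over $\QQ$ of bounded degree and size $n^{O(1)}$, and whose $\PC$ refutations over any field of characteristic $0$ have degree $\Omega(n)$ and size $2^{\Omega(n)}$.
\end{theorem}

One cannot prove this by evaluating a refutation in a ring where $\rho$ fails, because an unsatisfiable Boolean system has no solution in any nonzero algebra. We work in two steps. In Section~\ref{sec:absolute} we prove a degree lower bound for a system without Boolean axioms, using a tensor power of a ring where $\rho$ fails. In Section~\ref{sec:encoding} we show that any system with integer coefficients can be encoded by clauses in a way that preserves degree lower bounds. Theorems~\ref{thm:radical} and~\ref{thm:dichotomy} are deduced in Section~\ref{sec:proofs}.

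Our last result limits the power of the radical rule. Let $\mathrm{PHP}_n$ be the Boolean system with variables $x_{ij}$, for $i\in[n+1]$ and $j\in[n]$, and with axioms $1-\sum_j x_{ij}$, $x_{ij}x_{i'j}$ for $i\ne i'$, and $x_{ij}x_{ij'}$ for $j\neq j'$. Razborov \cite{Razborov} showed that its $\PC$ refutations have degree greater than $n/2$. In Section~\ref{sec:php} we extend this to $\PCrad$ by reducing to characteristic $2$.

\begin{theorem}\label{thm:php}
Over any field of characteristic $0$, every $\PCrad$ refutation of $\mathrm{PHP}_n$ has degree greater than $n/2$.
\end{theorem}

\begin{remark}
For Boolean systems over $\mathbb{R}$, constant degree sum-of-squares simulates constant degree $\PCrad$ \cite[Section 2.3]{PTT}; this extends a theorem of Berkholz \cite{Berkholz}. The polynomial $1+\sum_j(1-\sum_i x_{ij})^2$ is a linear combination of the axioms of $\mathrm{PHP}_n$, which is the well-known sum-of-squares refutation of degree $2$. So Theorems~\ref{thm:radical} and~\ref{thm:php} show that $\PC$, $\PCrad$, and sum-of-squares form a strictly increasing chain of constant degree refutation systems.
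\end{remark}

\section{Absolute rules}\label{sec:absolute}

In this section we eliminate absolute rules, and we attach a hard system to each rule that is not absolute. From now on, $\kk$ is a field of characteristic $0$.

Write $V_d(F)$ for the vector space of polynomials with a $\PC$ derivation from $F$ of degree at most $d$. We use three elementary facts without comment. First, if $p\in V_d(F)$ and $\deg(qp)\le d$, then $qp\in V_d(F)$. Second, if $F$ is Boolean, then $V_d(F)$ contains every polynomial of degree at most $d$ that vanishes on the Boolean cube. Third, if a substitution of affine forms for the variables sends the axioms of $F$ of degree at most $d$ into $V_d(F')$, then it sends $V_d(F)$ into $V_d(F')$.

\begin{lemma}\label{lem:absolute}
A rule is absolute if and only if $g$ lies in the ideal $(f_1,\dotsc,f_r)$ of $\QQ[t_1,\dotsc,t_s]$. Every absolute rule is eliminable.
\end{lemma}

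\begin{proof}
If the rule holds in $\QQ[t_1,\dotsc,t_s]/(f_1,\dotsc,f_r)$, then $g$ lies in the ideal, and the converse is clear. Suppose that $g=\sum_b h_bf_b$, and let $C\geq 1$ bound the degrees of the products $h_bf_b$. If $p_1,\dotsc,p_s$ have degree at most $d$, then $g(p)=\sum_b h_b(p)f_b(p)$ can be derived from the $f_b(p)$ in degree $Cd$. So we may take $d'=Cd$.
\end{proof}

Now suppose that $\rho$ is not absolute, and set $R=\kk[t_1,\dotsc,t_s]/(f_1,\dotsc,f_r)$. Then $g\neq0$ in $R$. We may assume that \emph{$1$ and $g$ are linearly independent in $R$}. If they are not, we add a variable $t_{s+1}$ and replace $g$ by $t_{s+1}g$. An application of the new rule is an application of $\rho$ followed by a multiplication, so this does not affect the upper bounds that we prove.

Take $n$ disjoint copies $t^{(1)},\dotsc,t^{(n)}$ of the tuple of variables, and let $G_n$ be the system
\begin{equation}\label{eq:Gn}
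f_b(t^{(i)})\quad (b\in[r],\ i\in[n]),\qquad\qquad g(t^{(1)})+\dotsb+g(t^{(n)})-1 .
\end{equation}
It has no Boolean axioms. The next proof adapts the subset sum lower bound of Impagliazzo, Pudl\'ak, and Sgall \cite{IPS}, in which the role of $R$ is played by $\kk[t]/(t^2-t)$.

\begin{proposition}\label{prop:Gn}
The system $G_n$ has no $\PC$ refutation of degree $D$ if $1\le D\le n/2$.
\end{proposition}

\begin{proof}
Choose a basis of $R$ containing $1$ and $g$. This gives a basis of $T=R^{\otimes n}$. The \emph{weight} of a basis tensor is the number of its factors different from $1$. Let $T_d$ be the span of the basis tensors of weight at most $d$, with $T_{-1}=0$. Then $T_dT_e\subseteq T_{d+e}$, so the natural map $\varphi\colon \kk[t^{(1)},\dotsc,t^{(n)}]\to T$ sends polynomials of degree at most $d$ into $T_d$. Let $h$ be the image of the last axiom in \eqref{eq:Gn}. We claim that
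\begin{equation}\label{eq:nodrop}
\text{if } u\in T_d\setminus T_{d-1} \text{ and } 0\le 2d<n, \text{ then } hu\notin T_d .
\end{equation}
Modulo $T_d$, multiplication by $h$ sends a basis tensor of weight $d$ to the sum of the tensors obtained by changing one factor $1$ to $g$. This does not change the factors outside $\{1,g\}$. Fix the positions and values of those factors, and suppose there are $e$ of them. On the corresponding summand, the map is the operator $U_j$ sending a $j$-element subset of an $N$-element set to the sum of its $(j+1)$-element supersets, where $j=d-e$ and $N=n-e$. We have $2j<N$, so $U_j$ is injective \cite{Gottlieb}: the integer matrix $U_j^{\mathsf T}U_j=U_{j-1}U_{j-1}^{\mathsf T}+(N-2j)I$ is positive definite, and hence invertible over $\kk$. This proves \eqref{eq:nodrop}.

We show that every line $p$ of a derivation of degree at most $D$ satisfies $\varphi(p)\in hT_{D-1}$. This holds for the axioms, and it is preserved by linear combinations. Suppose that $p$ is multiplied by a variable $t$, and write $\varphi(p)=hu$ with $u\in T_{D-1}$. As $\deg p\le D-1$, we have $hu\in T_{D-1}$, so $u\in T_{D-2}$ by \eqref{eq:nodrop}. Then $\varphi(tp)=h\varphi(t)u\in hT_{D-1}$. Finally, \eqref{eq:nodrop} shows that $1\notin hT_{D-1}$.
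\end{proof}

\section{Encoding by clauses preserves degree lower bounds}\label{sec:encoding}

Fix integers $c\geq2$ and $m\geq1$, and a system $G$ of integer polynomials of degree at most $c$ in variables $t_a$. We construct a CNF formula $\Phi(G,m)$ in three steps.

First, introduce variables $x_{aj}$ for $j\in[m]$, and set $L_a=\sum_j x_{aj}$. Let $B(G,m)$ be the Boolean system with an axiom $e(L)$ for each $e\in G$.

Next, for each $e\in G$, write $e(L)$ as a sum of terms $\pm\mu$, where each $\mu$ is a monomial, repeated according to its coefficient. Create a \emph{column} $j$ with label $u_j=\mu$ for each term $+\mu$, a column with label $u_j=1-\mu$ for each term $-\mu$, and $m$ more columns with label $u_j=1$. Create $w_e$ \emph{rows}, where $w_e$ is $m$ plus the number of negative terms. The labels are $\{0,1\}$-valued on the Boolean cube, and
\begin{equation}\label{eq:count}
e(L)=\sum_{j\text{ a column of } e}u_j-w_e .
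\end{equation}
Introduce a variable $y_{ij}$ whenever the row $i$ and the column $j$ belong to the same $e$. Let $M(G,m)$ be the Boolean system in the variables $x$ and $y$ whose axioms are the products of two distinct $y$ variables in the same row or column, together with
\begin{equation}\label{eq:rowcol}
\sum_j y_{ij}-1\quad\text{for each row } i,\qquad\qquad \sum_i y_{ij}-u_j\quad\text{for each column } j .
\end{equation}
It says that $y$ is a bijection from the rows to the columns whose label has value $1$.

Finally, each polynomial in \eqref{eq:rowcol} has the form $z_1+\dotsb+z_N-u$. Introduce new variables $s_1,\dotsc,s_N$ for it, and replace it by the \emph{local equations}
\begin{equation}\label{eq:local}
s_1-z_1,\qquad s_l-s_{l-1}-z_l\quad(2\le l\le N),\qquad s_N-u .
\end{equation}
Each local equation involves at most $c+1$ variables. For each Boolean assignment to these variables at which it does not vanish, take the clause excluding that assignment. These clauses form $\Phi(G,m)$, which has width at most $c+1$.

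\begin{theorem}\label{thm:encoding}
Let $D\geq 2c+1$, set $D^*=2c(2D+1)+1$, and suppose that $m\geq D^*$. If $\Phi(G,m)$ has a $\PC$ refutation of degree at most $D$, then $G$ has a $\PC$ refutation of degree at most $D^*$.
\end{theorem}

We will remove the variables $y$, and then the variables $x$, by averaging. Averaging does not commute with multiplication, so we keep track of the averages of all low degree multiples of a line. The following lemma isolates what has to be checked.

\begin{lemma}\label{lem:descent}
Let $F'$ be a system in $\kk[z]$ and $F$ a system in $\kk[z,y]$, where $z$ and $y$ are tuples of variables. Let $\gamma,D\geq1$, and set $V=V_{\gamma(2D+1)}(F')$. Let $E$ be a $\kk[z]$-linear map from the polynomials of degree at most $2D+1$ in $y$ to $\kk[z]$, with $E(1)=1$ and $\deg E(p)\le\gamma\deg p$. Call $p$ \emph{null} if $\deg p\le D$ and $E(pq)\in V$ for every monomial $q$ in $y$ of degree at most $D$. Suppose that
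\begin{enumerate}
\item every axiom of $F$ of degree at most $D$ is null, and
\item if $p$ is null, then $E(pq)\in V$ for every monomial $q$ in $y$ of degree $D+1$.
\end{enumerate}
If $1\in V_D(F)$, then $1\in V$.
\end{lemma}

\begin{proof}
The null polynomials form a vector space. Let $p$ be null of degree less than $D$. The product of $p$ with a $y$ variable is null by (2). Its product with a variable $z_a$ is null because $E(z_apq)=z_aE(pq)$ has degree at most $2\gamma D$. So every element of $V_D(F)$ is null. If $1$ is null, then $1=E(1)\in V$.
\end{proof}

Both times, we verify (2) using the following observation.

\begin{lemma}\label{lem:orthogonal}
Let $\Omega$ be a finite set, $W$ a vector space over $\QQ$, and $\mathcal X$ a finite set of functions $\Omega\to\QQ$. Suppose that $\psi\colon\Omega\to W$ is a linear combination of the functions in $\mathcal X$ with coefficients in $W$, and that $\sum_{\omega}\chi(\omega)\psi(\omega)=0$ for all $\chi\in\mathcal X$. Then $\psi=0$.
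\end{lemma}

\begin{proof}
For each $\QQ$-linear map $\lambda\colon W\to\QQ$, the vector $\lambda\circ\psi\in\QQ^\Omega$ lies in the span of $\mathcal X$ and is orthogonal to it. It is therefore zero.
\end{proof}

Write $(t)_l=t(t-1)\dotsm(t-l+1)$. The map $E$ in the next proof is the symmetrization of Minsky and Papert \cite{MP}; it also appears in Grigoriev's lower bound for knapsack \cite{Grigoriev}.

\begin{proposition}\label{prop:bits}
Suppose that $D\geq c$ and $m\geq 2D+1$. If $1\in V_D(B(G,m))$, then $1\in V_{2D+1}(G)$.
\end{proposition}

\begin{proof}
Let $F$ consist of $G$, the polynomials $L_a-t_a$, and the polynomials $x_{aj}^2-x_{aj}$. Each $e(L)$ lies in $V_c(F)$, so $1\in V_D(F)$. We apply Lemma~\ref{lem:descent} with $F'=G$ and $\gamma=1$, averaging over the variables $x$.

For a set $S$ of pairs $(a,j)$, let $x_S$ be the corresponding multilinear monomial, and let $S_a$ be the set of pairs in $S$ with first entry $a$. Define $E$ on every monomial in $x$ with support $S$ to be
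\[
\prod_a \frac{(t_a)_{|S_a|}}{(m)_{|S_a|}},
\]
and extend $\kk[t]$-linearly. Thus $E(q)$ depends only on the multilinearization of $q$ in $x$. If $|S|\le 2D$ and $l=|S_a|$, then $E(L_ax_S)=lE(x_S)+(m-l)\frac{t_a-l}{m-l}E(x_S)$. Hence
\begin{equation}\label{eq:EL}
E(L_aq)=t_aE(q)\quad\text{whenever $q$ has degree at most $2D$ in $x$.}
\end{equation}
It follows that $L_a-t_a$ and $x_{aj}^2-x_{aj}$ are null. Each $e\in G$ is null because $E(eq)=eE(q)$. This proves (1).

For (2), let $p$ be null. As $E$ only sees supports, it suffices to treat $q=x_S$ with $|S|=D+1$. Fix numbers $d_a\geq0$ with sum $D+1$, and let $\Omega$ be the set of all $S$ with $|S_a|=d_a$ for every $a$. Let $\psi(S)$ be the class of $E(px_S)$ in $\kk[t]/V$. For $|T|\le D$, let $\chi_T\colon\Omega\to\QQ$ be the indicator function of the condition $T\subseteq S$. We check the hypotheses of Lemma~\ref{lem:orthogonal} for these functions.

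Let $U$ be the support in $x$ of a monomial of $p$, so $|U|\le D$. For $S\in\Omega$, the polynomial $E(x_Ux_S)$ depends only on $S\cap U$. It is therefore a combination of the $\chi_T$ with $T\subseteq U$. So $\psi$ is a combination of the $\chi_T$.

Now fix $T$ with $|T|\le D$. We may assume that $|T_a|\le d_a$ for all $a$, as otherwise $\chi_T=0$. On the Boolean cube,
\[
\sum_{S\in\Omega}\chi_T(S)\,x_S=x_T\prod_a\binom{L_a-|T_a|}{d_a-|T_a|},
\]
and both sides have degree $D+1$. By \eqref{eq:EL},
\[
\sum_{S\in\Omega}\chi_T(S)\,E(px_S)=E(px_T)\prod_a\binom{t_a-|T_a|}{d_a-|T_a|}.
\]
The right-hand side is a multiple of $E(px_T)\in V$ of degree at most $2D+1$, so it lies in $V$. Lemma~\ref{lem:orthogonal} gives $\psi=0$, which is (2).
\end{proof}

\begin{proposition}\label{prop:matchings}
Suppose that $D\geq c$ and $m\geq2D+1$. If $1\in V_D(M(G,m))$, then $1\in V_{c(2D+1)}(B(G,m))$.
\end{proposition}

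\begin{proof}
We apply Lemma~\ref{lem:descent} with $F'=B(G,m)$, $F=M(G,m)$, and $\gamma=c$. For polynomials in $x$, write $\equiv$ for equality on the Boolean cube. All such polynomials below have degree at most $c(2D+1)$, so $\equiv$ implies congruence modulo $V$.

For a set $\pi$ of pairs $(i,j)$ indexing $y$ variables, let $y_\pi$ be the corresponding multilinear monomial, $J(\pi)$ the set of columns that occur in $\pi$, and $\pi_e$ the set of pairs in $\pi$ that belong to $e\in G$. Call $\pi$ a \emph{matching} if no two of its pairs share a row or a column. Define $E$ on every monomial in $y$ with support $\pi$ to be
\[
\prod_{j\in J(\pi)}u_j\Big/\prod_{e\in G}(w_e)_{|\pi_e|}
\]
if $\pi$ is a matching, and $0$ otherwise. The denominator is nonzero because $w_e\geq m\geq 2D+1$. Extend $\kk[x]$-linearly.

Let $\pi$ be a matching with $|\pi|\le2D$, let $j$ be a column of $e$, and set $l=|\pi_e|$. If $j\notin J(\pi)$, then $\pi\cup\{(i,j)\}$ is a matching for exactly $w_e-l$ rows $i$, and for these $E(y_\pi y_{ij})=u_jE(y_\pi)/(w_e-l)$. If $j\in J(\pi)$, then $\sum_iE(y_\pi y_{ij})=E(y_\pi)\equiv u_jE(y_\pi)$, as $u_j^2\equiv u_j$. Hence
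\begin{equation}\label{eq:Ecol}
E\Big(q\sum_i y_{ij}\Big)\equiv u_jE(q)\quad\text{whenever $q$ has degree at most $2D$ in $y$.}
\end{equation}
So the column axioms are null. Next, let $i$ be a row of $e$. If $i$ occurs in $\pi$, then $\sum_jE(y_\pi y_{ij})=E(y_\pi)$. If it does not, then summing over the columns of $e$ and using \eqref{eq:count} gives
\[
\sum_jE(y_\pi y_{ij})=E(y_\pi)\,\frac{\sum_{j\notin J(\pi)}u_j}{w_e-l}\equiv E(y_\pi)\,\frac{\sum_ju_j-l}{w_e-l}=E(y_\pi)+\frac{E(y_\pi)\,e(L)}{w_e-l}.
\]
The last term lies in $V$, so the row axioms are null. The remaining axioms of $M(G,m)$ are null by the definition of $E$. This proves (1).

For (2), let $p$ be null. It suffices to treat $q=y_\pi$, where $\pi$ is a matching of size $D+1$. Fix a set $J$ of $D+1$ columns, and let $\Omega$ be the set of matchings $\pi$ with $J(\pi)=J$. Let $\psi(\pi)$ be the class of $E(py_\pi)$ in $\kk[x]/V$. For $|\tau|\le D$, let $\chi_\tau\colon\Omega\to\QQ$ be the indicator function of the condition $\tau\subseteq\pi$.

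Let $\sigma$ be the support in $y$ of a monomial of $p$. If $\sigma$ is not a matching, then $E(y_\sigma y_\pi)=0$. Otherwise, $E(y_\sigma y_\pi)$ is the product of a polynomial depending only on $\sigma$ and $J$ with the indicator function of the condition that $\sigma\cup\pi$ is a matching. On $\Omega$, this indicator function is
\[
\prod_{(i,j)\in\sigma,\ j\in J}\chi_{\{(i,j)\}}\ \cdot\prod_{(i,j)\in\sigma,\ j\notin J}\Big(1-\sum_{j'\in J}\chi_{\{(i,j')\}}\Big).
\]
There are $|\sigma|\le D$ factors, so $\psi$ is a combination of the $\chi_\tau$.

Now fix $\tau$ with $|\tau|\le D$. We may assume that $\tau$ is a matching with $J(\tau)\subseteq J$, as otherwise $\chi_\tau=0$. The expansion of $y_\tau\prod_{j\in J\setminus J(\tau)}\sum_iy_{ij}$ consists of the $y_\pi$ with $\tau\subseteq\pi\in\Omega$, each occurring once, and of monomials whose support is not a matching. By \eqref{eq:Ecol},
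\[
\sum_{\pi\in\Omega}\chi_\tau(\pi)\,E(py_\pi)\equiv E(py_\tau)\prod_{j\in J\setminus J(\tau)}u_j .
\]
The right-hand side is a multiple of $E(py_\tau)\in V$ of degree at most $c(D+|\tau|)+c(D+1-|\tau|)=c(2D+1)$, so it lies in $V$. Lemma~\ref{lem:orthogonal} gives $\psi=0$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
Let $\ell$ be a local equation, and let $C_\alpha$ be the polynomial of the clause excluding an assignment $\alpha$ with $\ell(\alpha)\neq0$. On the Boolean cube, $C_\alpha=C_\alpha\ell/\ell(\alpha)$. So $C_\alpha$ can be derived from $\ell$ and the Boolean axioms in degree $2c+1\le D$, and the Boolean system of local equations has a refutation of degree at most $D$.

Substitute $z_1+\dotsb+z_l$ for each variable $s_l$ in \eqref{eq:local}. Each local equation becomes $0$ or a polynomial in \eqref{eq:rowcol}. Each axiom $s_l^2-s_l$ becomes a linear combination of the axioms $z_a^2-z_a$ and $z_az_b$ of $M(G,m)$. Hence $1\in V_D(M(G,m))$. Now apply Proposition~\ref{prop:matchings}, and then Proposition~\ref{prop:bits} with $c(2D+1)$ in place of $D$.
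\end{proof}

\section{Proofs of Theorems~\ref{thm:radical} and~\ref{thm:dichotomy}}\label{sec:proofs}

To pass from degree to size we use the standard method of parity substitution and random restriction; see \cite{BenSasson}. Replace each variable $v$ in each local equation by $v'+v''-2v'v''$, where $v'$ and $v''$ are new variables. Encode each resulting equation by clauses as before, using assignments to both new variables for each old one. Call the result $\Phi^\oplus(G,m)$. Its width is at most $2(c+1)$.

\begin{lemma}\label{lem:xor}
Suppose that $D\geq c+1$ and that $\Phi(G,m)$ has no $\PC$ refutation of degree at most $D$. Then every $\PC$ refutation of $\Phi^\oplus(G,m)$, with or without twin variables, has degree greater than $D$ and size at least $(4/3)^D$.
\end{lemma}

\begin{proof}
Independently for each $v$, choose one of $v'$ and $v''$ uniformly and set it to a uniformly random bit. Replace the other by $v$ or $1-v$, so that their parity is $v$, and substitute for the twin variables accordingly. Every axiom of $\Phi^\oplus(G,m)$ becomes $0$ or an axiom of $\Phi(G,m)$. This gives the degree bound.

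If a monomial contains one of $v'$, $v''$, or their twins, then the choice made for $v$ kills it with probability at least $1/4$. So a monomial that involves at least $D$ different $v$ survives with probability at most $(3/4)^D$. If a refutation has size less than $(4/3)^D$, then some substitution kills all such monomials. After this substitution, the multilinearization of each line has degree less than $D$. By induction on the lines, these multilinearizations lie in $V_D(\Phi(G,m))$. The last one is $1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By Lemma~\ref{lem:absolute}, it suffices to construct the formulas when $\rho$ is not absolute. Let $G_n$ be the system \eqref{eq:Gn}, and let $c\geq2$ bound the degrees of its axioms; $c$ depends only on $\rho$. We take the formula $\Phi^\oplus(G_n,n)$, which has bounded width and $n^{O(1)}$ clauses.

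Let $D$ be the largest integer with $2c(2D+1)+1\le n/2$. Then $D=\Omega(n)$, and $D\geq2c+1$ for large $n$. By Proposition~\ref{prop:Gn} and Theorem~\ref{thm:encoding}, $\Phi(G_n,n)$ has no $\PC$ refutation of degree at most $D$. The lower bounds follow from Lemma~\ref{lem:xor}.

For the upper bound, write $q^\oplus$ for the result of the parity substitution in a polynomial $q$. For each local equation $\ell$, we have $\ell^\oplus=\sum_\alpha\ell^\oplus(\alpha)C_\alpha$ on the Boolean cube, where the sum is over the clauses encoding $\ell^\oplus$. So $\ell^\oplus$ has a derivation of degree at most $2(c+1)$ and bounded size. Each polynomial in \eqref{eq:rowcol} is a signed sum of local equations. By \eqref{eq:count}, $e(L)$ is the sum of the row polynomials of $e$ minus the sum of its column polynomials. Thus linear combinations give $e(L^\oplus)$ for every $e\in G_n$.

Let $p^{(i)}$ be the tuple of quadratic polynomials $L_a^\oplus$ substituted for $t^{(i)}$. We have derived every $f_b(p^{(i)})$, as well as $\sum_ig(p^{(i)})-1$. One application of the rule for each $i$ gives $g(p^{(i)})$, and subtracting gives $1$. This refutation has bounded degree and $n^{O(1)}$ lines and variables, so it has size $n^{O(1)}$. As $\rho$ is sound, the formula is unsatisfiable.
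\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Apply the preceding proof to the rule with premise $t^2$ and conclusion $t$. The elements $1$ and $t$ are linearly independent in $\kk[t]/(t^2)$, so
\[
G_n=\{t_1^2,\ \dotsc,\ t_n^2,\ t_1+\dotsb+t_n-1\}
\]
and $c=2$. The formula has width at most $6$, and the refutation above has degree $6$. Each of the $n+1$ axioms of $G_n$ contributes at most $n+1$ rows and $n^2+n+1$ columns, so there are $O(n^4)$ clauses.
\end{proof}

\begin{remark}
For this $G_n$, the formula $\Phi(G_n,n)$ is a $3$-CNF which states that the bijections in Example~\ref{ex:main} exist. The same argument shows that it has a $\PCrad$ refutation of degree $3$ and needs $\PC$ degree $\Omega(n)$. In that refutation the radical rule is applied only to squares of linear forms, and no application depends on another.
\end{remark}

\section{The pigeonhole principle is hard for the radical rule}\label{sec:php}

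Razborov proved his lower bound by describing all low degree consequences of the pigeonhole principle. We need this description. The set $\Delta$ below is defined by a combinatorial procedure, the pigeon dance, which does not involve the field.

\begin{theorem}[{\cite[Section 3]{Razborov}; see also \cite[Section 3]{IPS}}]\label{thm:razborov}
There is a set $\Delta$ of multilinear monomials, containing $1$, with the following property. Over every field $K$ and for every $d\le n/2$, the set $\Delta_d$ of monomials in $\Delta$ of degree at most $d$ is a basis of $K[x]_{\le d}/V_d(\mathrm{PHP}_n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:php}]
Let $d=\lfloor n/2\rfloor$, and abbreviate $V_e(\mathrm{PHP}_n)$ to $V_e$. We have $1\notin V_d$, so it suffices to show that $p^2\in V_d$ implies $p\in V_d$ over $\kk$.

Over any field, Theorem~\ref{thm:razborov} shows that for $1\le e\le d$, an element of $V_e$ of degree less than $e$ lies in $V_{e-1}$. By induction on $e$, the space $V_e$ is therefore spanned by the products of a monomial and an axiom that have degree at most $e$.

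Extend the $2$-adic valuation of $\QQ$ to $\kk$. Let $\mathcal O$ be the valuation ring and $\kappa$ its residue field, which has characteristic $2$. Let $N$ be the quotient of the $\mathcal O$-module $\mathcal O[x]_{\le d}$ by the span of the products of a monomial and an axiom that have degree at most $d$. By the previous paragraph, $\Delta_d$ is a basis of both $N\otimes\kappa$ and $N\otimes\kk$. It generates $N$ by Nakayama's lemma, and it is independent in $N$ because it is independent in $N\otimes\kk$. So $N$ is free, and $N\to N\otimes\kk$ is injective.

Suppose that $p^2\in V_d$ and $p\notin V_d$, and set $e=\deg p\le d/2$. Then $p$ is congruent modulo $V_e$ to a nonzero polynomial $q=\sum_{\mu\in\Delta_e}a_\mu\mu$. We have $q^2=p^2-(p-q)(p+q)\in V_d$. After scaling $q$, we may assume that all $a_\mu$ lie in $\mathcal O$ and that one of them is a unit. The class of $q^2$ vanishes in $N\otimes\kk$, hence in $N$, and hence in $N\otimes\kappa$. But $\kappa$ has characteristic $2$, so by the Boolean axioms this class is
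\[
\sum_{\mu\in\Delta_e}\bar a_\mu^{\,2}\mu^2=\sum_{\mu\in\Delta_e}\bar a_\mu^{\,2}\mu ,
\]
where $\bar a_\mu$ is the image of $a_\mu$ in $\kappa$. This is nonzero because $\Delta_d$ is a basis of $N\otimes\kappa$, a contradiction.
\end{proof}

\end{document}
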